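\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The Garden of Eden theorem for sofic subshifts]{On the undecidability of the Garden of Eden theorem for sofic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

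\begin{abstract}
A subshift has the Moore property if its surjective endomorphisms are pre-injective, and the Myhill property if its pre-injective endomorphisms are surjective.
Ceccherini-Silberstein, Coornaert, and Salo determined which $\Z$-subshifts of finite type have the Moore property, and asked which sofic subshifts have either property.
We prove that both properties are undecidable for sofic $\Z$-subshifts, by a reduction from Hilbert's tenth problem.
In fact, no algorithm decides whether a topologically mixing sofic $\Z$-subshift satisfies the Garden of Eden theorem.
We also answer two other questions of these authors, by exhibiting an injunctive subshift which is not surjunctive and a connected surjunctive Smale space with wandering points.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Garden of Eden theorem of Moore~\cite{moore} and Myhill~\cite{myhill} says that a cellular automaton is surjective exactly when it never identifies two distinct configurations that differ at finitely many places.
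Much work has gone into finding the phase spaces on which this remains true.
In this paper, we show that, already among one-dimensional subshifts described by finite automata, these phase spaces cannot be recognized by any algorithm.

Let us fix the terminology.
A \emph{subshift} is a closed subset $X \subset A^\Z$, with $A$ finite, which is invariant under the shift $\sigma$.
A \emph{morphism} of subshifts is a continuous map commuting with $\sigma$.
A subshift is \emph{sofic} if it is the set of labels of the bi-infinite paths in a finite edge-labelled graph, called a \emph{presentation} of it.
Two configurations are \emph{homoclinic} if they agree outside a finite set.
A morphism is \emph{pre-injective} if distinct homoclinic configurations have distinct images.
A subshift is \emph{Moore} if all its surjective endomorphisms are pre-injective, and \emph{Myhill} if all its pre-injective endomorphisms are surjective.
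It \emph{satisfies the Garden of Eden theorem} if it is both.
It is \emph{surjunctive} if its injective endomorphisms are surjective, and \emph{injunctive} if its surjective endomorphisms are injective.

Every irreducible subshift of finite type satisfies the Garden of Eden theorem.
Fiorenzi~\cite{fiorenzi} proved that irreducible sofic subshifts are Myhill, and discovered that the even subshift is not Moore.
The positive results have been extended to irreducible Smale spaces~\cite{csc-smale}, \cite{csc-note}.
Recently, Ceccherini-Silberstein, Coornaert, and Salo~\cite{ccs} characterized the Moore, the surjunctive, and the injunctive subshifts of finite type, by conditions that can be read off a defining graph.
They asked which sofic subshifts have each of the four properties above~\cite[Question~2]{ccs}.
Our main result shows that, for the Moore and Myhill properties, this question contains Hilbert's tenth problem.

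\begin{theorem}
\label{t:main}
There is an algorithm which, given a polynomial $P$ in several variables with integer coefficients, produces presentations of topologically mixing sofic subshifts $X$, $Y_1$, $Y_2$, with $Y_1$ and $Y_2$ over disjoint alphabets, such that the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $P$ has no integer zero;
\item $X$ is Moore;
\item $X$ satisfies the Garden of Eden theorem;
\item there is no pre-injective morphism from $Y_1$ to $Y_2$;
\item $Y_1 \cup Y_2$ is Myhill.
\end{enumerate}
\end{theorem}

The three subshifts are even of almost finite type in the sense of Marcus~\cite{marcus}.
In view of Fiorenzi's theorem, two irreducible components are the least one can use in~(e).

\begin{corollary}
\label{c:undecidable}
The following problems, whose input is a presentation, are $\Pi^0_1$-complete and hence undecidable:
\begin{enumerate}[\rm (i)]
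\item whether a topologically mixing sofic subshift is Moore or, equivalently, satisfies the Garden of Eden theorem;
\item whether a disjoint union of two topologically mixing sofic subshifts is Myhill.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{c:zfc}
If {\rm ZFC} is consistent, there is a presentation of a topologically mixing sofic subshift for which the Garden of Eden theorem is true but not provable in {\rm ZFC}.
\end{corollary}

By contrast, surjectivity of a \emph{given} one-dimensional cellular automaton is decidable~\cite{amoroso-patt}, and becomes undecidable only in dimension two~\cite{kari}.
The closest results we know on the existence of morphisms are those of Salo and T\"orm\"a~\cite{salo-torma}.
They proved that the existence of morphisms, of embeddings, and of factor maps between countable sofic subshifts of Cantor-Bendixson rank at most $2$ are NP-complete problems.

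We also settle Questions~1 and~3 of~\cite{ccs}.

\begin{theorem}
\label{t:examples}
\begin{enumerate}[\rm (i)]
\item There is a countable subshift which is injunctive but not surjunctive.
\item There is a connected surjunctive Smale space having uncountably many wandering points.
In particular, a surjunctive Smale space need not be the disjoint union of a non-wandering Smale space and a countable subshift of finite type.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{t:main} starts from the mechanism behind Weiss's non-surjunctive subshift~\cite{weiss} and the endomorphisms $\tau_C$ of~\cite{ccs}.
If a morphism displaces two particles by different amounts, it changes the gap between them, and so either leaves some orbits unused or runs out of room.
The new observation concerns three particles.
When different particles are allowed to have the same image, the number of unused orbits can be made equal to any prescribed integral quadratic form in the displacements.
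Pre-injectivity then becomes a system of quadratic inequalities.
We glue these countable systems into a mixing sofic subshift in a way that every surjective endomorphism must respect.
Conversely, we turn solutions of the system into surjective endomorphisms by means of Ashley's extension theorem~\cite{ashley}.

The paper is organized as follows.
Section~\ref{sec:background} gathers the known results we use.
Section~\ref{sec:particles} contains the counting argument, and Section~\ref{sec:transfer} builds morphisms of countable subshifts from solutions.
The gluing procedure is described in Section~\ref{sec:gluing}.
It is applied to $X$ in Section~\ref{sec:X} and to $Y_1,Y_2$ in Section~\ref{sec:Y}.
Theorem~\ref{t:main} and its corollaries are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{t:examples} is proved in Section~\ref{sec:examples}.
We end with some open questions.

\section{Preliminaries}
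\label{sec:background}

\subsection{Graphs and subshifts}
We use~\cite{lind-marcus} as a general reference, and $\N$ contains $0$.
Graphs are finite and directed, and may have loops and parallel edges.
We write $X_G$ for the subshift of finite type formed by the bi-infinite edge paths of a graph $G$.
When the edges are labelled, $\pi(x)$ denotes the label of a path $x$.
A labelling is \emph{bi-resolving} if two distinct edges with the same label have distinct initial vertices and distinct terminal vertices.
In this case:
\begin{enumerate}
\item[(R)] two paths indexed by the same interval and having the same label either coincide or differ at every position.
\end{enumerate}
In particular, $\pi$ is then pre-injective.
A morphism $\varphi$ has \emph{radius} $r \geq 1$ if $\varphi(x)_i$ depends only on $x_{[i-r,i+r]}$.
Every morphism has a radius.

\begin{proposition}
\label{p:known}
\begin{enumerate}[\rm (i)]
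\item A morphism defined on an irreducible subshift of finite type $\Sigma$ is pre-injective if and only if its image has the same entropy as $\Sigma$ \cite[Theorem~8.1.16]{lind-marcus}.
\item A proper subshift of an irreducible sofic subshift has strictly smaller entropy \cite[Corollary~4.4.9]{lind-marcus}.
\item Every irreducible sofic subshift is Myhill \cite[Corollary~2.21]{fiorenzi}.
\end{enumerate}
\end{proposition}

\subsection{Closing morphisms}
Two configurations are \emph{left-asymptotic} if they agree on some interval $(-\infty,i]$.
A morphism is \emph{right-closing} if distinct left-asymptotic configurations have distinct images.
The terms \emph{right-asymptotic} and \emph{left-closing} are defined symmetrically.

\begin{theorem}[Ashley~\cite{ashley}]
\label{t:ashley}
Let $\Sigma,\Sigma'$ be topologically mixing subshifts of finite type admitting a surjective right-closing morphism $\Sigma \to \Sigma'$.
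Let $Z \subset \Sigma$ be a subshift of finite type.
Then every right-closing morphism $Z \to \Sigma'$ extends to a surjective right-closing morphism $\Sigma \to \Sigma'$.
\end{theorem}

\begin{corollary}
\label{c:ashley}
Let $\Sigma$ be a topologically mixing subshift of finite type and let $Z \subset \Sigma$ be any subshift.
Then every right-closing or left-closing morphism $\psi \colon Z \to \Sigma$ extends to a surjective endomorphism of $\Sigma$.
\end{corollary}

\begin{proof}
By symmetry, assume that $\psi$ is right-closing.
By compactness, there is $n$ such that, if $x,y \in Z$ agree on $[-n,0]$ and their images agree on $[-n,n]$, then $x_1 = y_1$.
Let $Z_m$ be the subshift of finite type whose allowed words of length $m$ are those of $Z$.
For large $m$, we have $Z \subset Z_m \subset \Sigma$, and the local rule of $\psi$ defines a morphism $Z_m \to \Sigma$ satisfying the same implication.
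This morphism is right-closing, and Theorem~\ref{t:ashley} applies with $\Sigma' = \Sigma$.
\end{proof}

\subsection{Quadratic inequalities}
By a \emph{system}, we mean a non-empty finite family of inequalities $Q_j(\xi) \geq m_j$, $j \in J$, in unknowns $\xi_1,\dots,\xi_n$, where $m_j \in \Z$ and
\[
Q_j(\xi) = \sum_{g \in I_j} \xi_{i'_g}\,\bigl(\xi_{i_g} - \xi_{i''_g}\bigr).
\]
Here the $I_j$ are disjoint non-empty finite sets, the indices $i_g,i'_g,i''_g$ lie in $\{0,\dots,n\}$, and $\xi_0 \coloneqq 0$.
Every quadratic form with integer coefficients can be written in this way.

\begin{lemma}
\label{l:system}
From a polynomial $P$ with integer coefficients, one can compute a system which has a solution in $\N^n$ if $P$ has an integer zero, and no solution in $\Z^n$ otherwise.
\end{lemma}

\begin{proof}
Following Skolem, we name the intermediate results in the evaluation of $P$.
This replaces $P = 0$ by equations of the forms $u+v=w$, $uv=w$, and $u=1$.
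Introduce an unknown $t$ with $t^2=1$, and rewrite these as $tu+tv-tw=0$, $uv-tw=0$, and $tu=1$.
Solvability in integers is unaffected, since a solution with $t=-1$ can be negated.
Finally, replace each unknown by a difference of two new unknowns, and each equation by two inequalities.
\end{proof}

We fix a system until the end of Section~\ref{sec:Y}.

\section{Particle graphs and transfers}
\label{sec:particles}

\subsection{Particle graphs}
A \emph{particle graph} of height $h \in \{2,3\}$ is a graph whose vertices have \emph{levels} in $\{0,\dots,h\}$, with a single vertex $\alpha$ of level $0$ and a single vertex $\omega$ of level $h$.
Its edges are one loop at each vertex, \emph{short} edges going from one level to the next and, only if $h=3$, possibly some \emph{long} edges from $\alpha$ to $\omega$.
A \emph{track} is a path made of $h$ short edges.
We require every vertex to lie on a track.

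Let $G$ be a particle graph.
A configuration $x \in X_G$ consists of loops, apart from at most $h$ occurrences of other edges, which we call its \emph{particles}.
The difference between the positions of two consecutive particles is a \emph{gap}.
We call $x$ a \emph{single}, a \emph{pair}, or a \emph{triple} if it has one, two, or three particles, all short.
The vertex at which $x$ stays near $-\infty$ (resp.~$+\infty$) is its \emph{initial} (resp.~\emph{terminal}) vertex.
The homoclinicity classes of $X_G$ are the non-empty sets $X_G(u,v)$ of configurations with initial vertex $u$ and terminal vertex $v$.
The shift acts freely on non-constant configurations, so injectivity and surjectivity of equivariant maps between them can be tested on orbits.

Given a gap of $x$, let $x^-$ (resp.~$x^+$) be the configuration having only the particles of $x$ to the left (resp.~right) of this gap.
A map $\varphi$ \emph{splits} the gap if the particles of $\varphi(x)$ are those of $\varphi(x^-)$ followed by those of $\varphi(x^+)$, at the same positions.

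\begin{lemma}
\label{l:basic}
Let $G$ and $H$ be particle graphs of the same height, and let $\varphi \colon X_G \to X_H$ commute with $\sigma$.
\begin{enumerate}[\rm (i)]
\item If $\varphi$ is a morphism of radius $r$, then every particle of $\varphi(x)$ is within distance $r$ of a particle of $x$, and $\varphi$ splits all gaps greater than $2r$.
Moreover, there is a vertex map $v \mapsto \bar v$ such that $\varphi(X_G(u,v)) \subset X_H(\bar u,\bar v)$ for all $u,v$.
\item Conversely, if $\varphi$ has such a vertex map and splits all gaps greater than some constant $D$, then it is a morphism.
\item If $\varphi$ is a pre-injective morphism, then its vertex map preserves levels.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because constant configurations are sent to constant configurations.

For (ii), cut $x$ into clusters at its gaps greater than $D$.
Up to shifting, there are finitely many possible clusters.
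Hence, for some $r$, the particles of the image of any cluster lie within distance $r$ of the interval it spans.
Thus $\varphi(x)_0$ is determined by $x_0$ and the clusters whose span meets $[-r,r]$, that is, by a bounded window of $x$.

For (iii), let $x \in X_G(u,v)$ be a single.
If $\bar u = \bar v$, then $\varphi(x)$ is constant and $\varphi(x) = \varphi(\sigma x)$, which contradicts pre-injectivity.
So the level of $\bar v$ increases strictly as $v$ runs along a track.
This forces levels to be preserved.
\end{proof}

A level-preserving morphism sends singles to singles.
It thus assigns to each short edge an image edge and a \emph{displacement}, namely the position of the image particle minus that of the original one.

\subsection{The graphs associated with the system}
Set $W_j \coloneqq I_j \times \{0,1\}^3$ and $W \coloneqq \bigcup_j W_j$.
For $w = (g,abc) \in W$, put
\[
Sw \coloneqq (g,bc\bar a), \quad \text{where } \bar a \coloneqq 1-a, \qquad \text{and} \qquad \ell(w) \coloneqq (g,a).
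\]
Then $S$ permutes each $W_j$, and $\ell(w),\ell(Sw),\ell(S^2w)$ are $(g,a),(g,b),(g,c)$.
The following table lists the two cycles of $S$ over a given $g$, in cyclic order.
It defines an index $\nu(w) \in \{0,\dots,n\}$ and a \emph{charge} $\chi(w) \in \Z/7\Z$.
The charge will only be needed for the Myhill property.
\[
\begin{array}{c|cccccc|cc}
abc & 000 & 001 & 011 & 111 & 110 & 100 & 010 & 101 \\ \hline
\nu & i_g & 0 & i'_g & i''_g & 0 & 0 & 0 & 0 \\
\chi & 1 & 2 & 4 & 1 & 2 & 4 & 0 & 0 \\
\delta & -\sx & \sy & \sz-\sy & -\sz & 0 & \sx & 0 & 0
\end{array}
\]
In the last row, given $\xi \in \Z^n$, we have set
\[
s(w) \coloneqq \xi_{\nu(w)}, \qquad \delta(w) \coloneqq s(Sw)-s(w), \qquad (\sx,\sy,\sz) \coloneqq (\xi_{i_g},\xi_{i'_g},\xi_{i''_g}).
\]
Over a given $g$, the sum of the $\delta(w)\delta(Sw)$ is $-\sx^2-\sx\sy-(\sz-\sy)^2$, and the sum of the $\delta(w)^2/2$ is $\sx^2+\sy^2+\sz^2-\sy\sz$.
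These add up to $-\sy(\sx-\sz)$.
Therefore
\begin{equation}
\label{e:Q}
\sum_{w \in W_j} \delta(w) = 0
\qquad\text{and}\qquad
Q_j(\xi) = -\sum_{w \in W_j} \Bigl(\delta(w)\delta(Sw) + \tfrac12\,\delta(w)^2\Bigr).
\end{equation}

We now define two families of labelled particle graphs, $\GG = (G_\beta)$ and $\GG' = (G'_\beta)$, indexed by $\beta \in J \sqcup (W \times \{+,-\})$.
All loops are labelled $\circ$ in $\GG$ and $\bullet$ in $\GG'$.
Each long edge has a label used nowhere else.
Let $\varepsilon_i,\varepsilon'_i$, for $0 \leq i \leq n$, be new letters.
\begin{itemize}
\item For $j \in J$, the graph $G_j$ has height $3$ and $\max(m_j,0)$ long edges.
For each $w \in W_j$, it has two vertices $u_w,v_w$ and a track $\alpha \to u_w \to v_w \to \omega$ labelled $w,Sw,S^2w$.
\item The graph $G'_j$ has height $3$ and $\max(-m_j,0)$ long edges.
For each $g \in I_j$, it has two vertices $u_g,v_g$.
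Each of the three steps $\alpha \to u_g \to v_g \to \omega$ consists of two parallel edges, labelled $(g,0)$ and $(g,1)$.
\item For $w \in W$, the graphs $G_{w,+}$ and $G_{w,-}$ have height $2$ and a single track, labelled $w,\varepsilon_{\nu(w)}$ and $\varepsilon_{\nu(w)},w$, respectively.
The graphs $G'_{w,\pm}$ are the same, with $\ell(w)$ and $\varepsilon'_{\nu(w)}$ in place of $w$ and $\varepsilon_{\nu(w)}$.
We call all these the \emph{tie graphs}.
\end{itemize}
These labellings are bi-resolving, and in each graph a short edge is determined by its label and the level of its initial vertex.
The tracks of $G'_j$, like those of $G_j$, are indexed by $W_j$: the track $w$ is the one labelled $\ell(w),\ell(Sw),\ell(S^2w)$.
A \emph{left pair} (resp.~\emph{right pair}) of a track is a pair whose particles are its first (resp.~last) two edges.
In each of these graphs, the right pairs of the track $w$ have the same labels as the left pairs of the track $Sw$.

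\subsection{Counting unused orbits}
In this subsection, $(G,H)$ is one of $(G_j,G_j)$, $(G_j,G'_j)$, $(G'_j,G'_j)$.
We say that a level-preserving morphism $\varphi \colon X_G \to X_H$ \emph{has speeds} $\xi \in \Z^n$ if, for every $w \in W_j$, it sends the edges of the track $w$ to the edges of the track $w$, with displacements $s(w),s(Sw),s(S^2w)$.

Let $\varphi$ have speeds $\xi$ and radius $r$.
For a short edge $e$ of $H$ ending at $\omega$, let $W(e)$ be the set of $w$ whose track in $H$ ends with $e$.
In both graphs, distinct elements of $W(e)$ have distinct left pairs.
The morphism $\varphi$ maps the left pairs of the tracks $w \in W(e)$ in $G$ to the left pairs of these tracks in $H$.
There are symmetric maps for right pairs, one for each short edge of $H$ starting at $\alpha$.
We call $\varphi$ \emph{exact} if all these maps are bijective.

\begin{lemma}
\label{l:exact}
If $\varphi$ is pre-injective, then it is exact, and $\sum_{w \in W(e)}\delta(w) = 0$ for every $e$ as above.
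\end{lemma}

\begin{proof}
Suppose that two distinct left pairs, of tracks $w,w' \in W(e)$, have the same image.
Append to them the last edges of their tracks, at positions $N - s(S^2w)$ and $N - s(S^2w')$ with $N$ large.
This gives distinct elements of $X_G(\alpha,\omega)$ with the same image, a contradiction.
So the map associated with $e$ is injective.

The orbits of left pairs of the track $w$ are indexed by the gap $d \geq 1$, and $\varphi$ adds $\delta(w)$ to all large gaps.
Hence this map omits exactly $\sum_{w \in W(e)}\delta(w)$ orbits.
These numbers are non-negative and their sum over $e$ is zero by~\eqref{e:Q}, so they all vanish.
Right pairs are treated symmetrically.
\end{proof}

For a left pair of the track $w$ with gap $d$, let $s(w)+\lambda_w(d)$ and $s(Sw)+\mu_w(d)$ be the amounts by which $\varphi$ moves its first and second particle.
For a right pair of the track $w$ with gap $d$, let $s(Sw)+\lambda'_w(d)$ be the amount by which $\varphi$ moves its first particle.
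The numbers $\lambda_w(d),\mu_w(d),\lambda'_w(d)$ vanish for $d > 2r$.
Set
\[
\Theta(\varphi) \coloneqq \sum_{w \in W_j}\sum_{d \geq 1}\bigl(\lambda'_w(d)-\lambda_w(d)\bigr).
\]

\begin{lemma}
\label{l:count}
Suppose that $\varphi$ is exact and let $L \geq 6r$.
Then $\varphi$ is injective on the set of triples having a gap greater than $L$.
The image of this set consists of all triples of $X_H$, except for exactly
\[
|W_j|\,L^2 + Q_j(\xi) + \Theta(\varphi)
\]
orbits.
\end{lemma}

\begin{proof}
Let $T_1$ (resp.~$T_2$) be the set of triples whose first gap $d_1$ (resp.~second gap $d_2$) exceeds $L$.
Since $\varphi$ splits this gap, exactness shows that $\varphi$ is injective on $T_1$ and on $T_2$.
Suppose that $x \in T_1$ and $y \in T_2$ have the same image.
Both gaps of the image then exceed $4r$, so all gaps of $x$ and $y$ exceed $2r$.
On such triples, $\varphi$ preserves the index of the track and moves each particle by its displacement.
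Hence $x = y$.
Thus $\varphi$ is injective on $T_1 \cup T_2$, and $\varphi(T_1) \cap \varphi(T_2) = \varphi(T_1 \cap T_2)$.

Let $N$ be large and put $N_w \coloneqq N - \delta(w)$.
The image of a left pair of the track $w$ with gap $d$ has gap $d+\delta(w)+\mu_w(d)-\lambda_w(d)$.
This is at most $N$ if and only if $d \leq N_w$.
By exactness, as $(w,d)$ runs over the couples with $d \leq N_w$, these image gaps take each value in $\{1,\dots,N\}$ exactly $|W_j|$ times.
Adding them up and using $\sum_{d=1}^{N_w}(d+\delta(w)) = \frac12\bigl(N^2+N-\delta(w)^2-\delta(w)\bigr)$, we obtain
\begin{equation}
\label{e:gaps}
\sum_{w,d}\bigl(\mu_w(d)-\lambda_w(d)\bigr) = \tfrac12\sum_w \bigl(\delta(w)^2+\delta(w)\bigr) = \tfrac12\sum_w \delta(w)^2 .
\end{equation}

There are $|W_j|N^2$ orbits of triples in $X_H$ with both gaps at most $N$.
Let us count those which are reached from triples of the track $w$.
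For a triple in $T_2$, the first gap of the image is at most $N$ if and only if $d_1 \leq N_w$, and its second gap is $d_2+\delta(Sw)-\mu_w(d_1)$.
So $T_2$ contributes
\[
N_w(N_{Sw}-L) + \sum_d \mu_w(d)
\]
orbits.
For a triple in $T_1$, the first gap of the image is $d_1+\delta(w)+\lambda'_w(d_2)$, and $T_1$ contributes
\[
N_{Sw}(N_w-L) - \sum_d \lambda'_w(d).
\]
Finally, $T_1 \cap T_2$ contributes $(N_w-L)(N_{Sw}-L)$.
By inclusion-exclusion, the number of orbits that are not reached is
\[
\sum_w \Bigl(N^2 - N_wN_{Sw} + L^2 + \sum_d \bigl(\lambda'_w(d)-\mu_w(d)\bigr)\Bigr).
\]
As $\sum_w \delta(w)=0$, we have $\sum_w (N^2 - N_wN_{Sw}) = -\sum_w \delta(w)\delta(Sw)$.
By~\eqref{e:gaps} and~\eqref{e:Q}, the number above is $|W_j|L^2+Q_j(\xi)+\Theta(\varphi)$, whatever the large value of $N$.
\end{proof}

The remaining orbits of $X_G(\alpha,\omega)$ are the $|W_j|L^2$ orbits of triples with both gaps at most $L$, together with one orbit for each long edge.
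This gives the following.

\begin{corollary}
\label{c:count}
If $\varphi$ is pre-injective, then the number of orbits of $X_H(\alpha,\omega)$ that are not in the image of $X_G(\alpha,\omega)$ is $Q_j(\xi)+\Theta(\varphi)$ if $G=H$, and $Q_j(\xi)+\Theta(\varphi)-m_j$ if $(G,H)=(G_j,G'_j)$.
\end{corollary}

\subsection{Transfers}
\begin{definition}
A \emph{transfer} from $\GG$ to $\GG'$ is a family of pre-injective morphisms $\varphi_\beta \colon X_{G_\beta} \to X_{G'_\beta}$ such that, for all $\beta,\gamma$ and all $x \in X_{G_\beta}$, $y \in X_{G_\gamma}$,
\begin{equation}
\label{e:compatible}
\pi(x) = \pi(y) \implies \pi(\varphi_\beta(x)) = \pi(\varphi_\gamma(y)).
\end{equation}
Transfers from $\GG$ to $\GG$, and from $\GG'$ to $\GG'$, are defined in the same way.
\end{definition}

\begin{proposition}
\label{p:sound}
\begin{enumerate}[\rm (i)]
\item If there is a transfer from $\GG$ to $\GG'$, then the system has a solution in $\Z^n$.
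\item In a transfer from $\GG$ to itself or from $\GG'$ to itself, every $\varphi_\beta$ is bijective, and the converse of~\eqref{e:compatible} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a transfer of any of the three kinds.
It preserves levels by Lemma~\ref{l:basic}.
By~\eqref{e:compatible}, the displacement of a short edge and the label of its image depend only on its label.
Every such label occurs in a tie graph, and a tie graph has only one track.
It follows that each $\varphi_j$ sends the track $w$ to the track $w$.

On the pairs of a tie graph, $\varphi_\beta$ induces an injection of the set of gaps $\{1,2,\dots\}$ into itself.
This injection adds to every large gap the displacement of the second edge minus that of the first.
So this difference is non-negative, and $\varphi_\beta$ is bijective if it is zero.
Comparing $\beta=(w,+)$ with $\beta=(w,-)$, we see that both edges have the same displacement.

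Let $\xi_i$ be the displacement of $\varepsilon_i$ (of $\varepsilon'_i$ if the domain is $\GG'$), with $\xi_i \coloneqq 0$ if this letter is not used.
After composing all the $\varphi_\beta$ with the same power of $\sigma$, we may assume that $\xi_0=0$.
Then each $\varphi_j$ has speeds $\xi$.
By~\eqref{e:compatible}, we have $\lambda'_w = \lambda_{Sw}$, so that $\Theta(\varphi_j)=0$.
Assertion (i) now follows from Corollary~\ref{c:count}.

Let us prove (ii).
For $\GG$, each set $W(e)$ is a singleton, so $\delta=0$ by Lemma~\ref{l:exact}.
For $\GG'$, the displacement $s(w)$ depends only on $\ell(w)$.
As $\nu(g,001)=\nu(g,100)=0$, we get $s=0$ and again $\delta=0$.
In both cases, $Q_j(\xi)=0$ by~\eqref{e:Q}.
The morphism $\varphi_j$ fixes all tracks, so it maps each homoclinicity class to itself.
It is clearly bijective on singles, it is bijective on pairs by Lemma~\ref{l:exact}, and it is bijective on the class of $(\alpha,\omega)$ by Corollary~\ref{c:count}.

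Finally, suppose that $\varphi_\beta(x)$ and $\varphi_\gamma(y)$ have the same label.
If these images are constant or singles, then $\pi(x)=\pi(y)$, because each letter is merely translated by its displacement.
Otherwise, $x$ and $y$ lie in classes whose initial and terminal levels differ by at least $2$.
By construction, the sets of labels of any two such classes in the same family are equal or disjoint.
So there is $y'$ in the class of $x$ with $\pi(y')=\pi(y)$.
By~\eqref{e:compatible}, the homoclinic configurations $\varphi_\beta(y')$ and $\varphi_\beta(x)$ have the same label, hence are equal.
Thus $y'=x$ and $\pi(x)=\pi(y)$.
\end{proof}

\section{Construction of a transfer}
\label{sec:transfer}

The \emph{charge} of a configuration of $X_{G_\beta}$ is the sum of the charges $\chi(w)$ of the labels of its particles.
Letters outside $W$ have charge $0$.

\begin{proposition}
\label{p:complete}
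Suppose that the system has a solution $\xi \in \N^n$.
Then there is a transfer $(\varphi_\beta)$ from $\GG$ to $\GG'$ such that:
\begin{enumerate}[\rm (i)]
\item each $\varphi_j$ has speeds $\xi$ and is exact, and $\varphi_\beta$ is bijective for each tie graph;
\item if $x \in X_{G_\beta}$ and $y \in X_{G_\gamma}$ have the same charge and $\pi(\varphi_\beta(x)) = \pi(\varphi_\gamma(y))$, then $\pi(x)=\pi(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.}
The \emph{regular rule} replaces a particle labelled $w$ at position $i$ by one labelled $\ell(w)$ at position $i+s(w)$.
It replaces $\varepsilon_k$ at position $i$ by $\varepsilon'_k$ at position $i+\xi_k$.
The vertex map sends $\alpha$ to $\alpha$, $\omega$ to $\omega$, and $u_w,v_w$ to $u_g,v_g$ for $w=(g,abc)$.
We use the regular rule for all singles and for the tie graphs, where it is a relabelling followed by a shift.

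\medskip\noindent
\textbf{Step 2.}
Consider a pair labelled $w,Sw$ with gap $d$, where $w=(g,abc)$.
We apply the regular rule to both particles, except in the three cases below.
In these cases the particles stay in place and receive the indicated labels.
\[
\begin{array}{c|c|c}
abc & \text{condition} & \text{new labels} \\ \hline
000 & d \leq \sx & (g,1),(g,0) \\
011 & d \leq \sy & (g,0),(g,0) \\
111 & d \leq \sz & (g,0),(g,1)
\end{array}
\]
In all other cases, the new gap $d+\delta(w)$ is positive.
Abbreviate the labels $(g,a'),(g,b')$ to $a'b'$.

For $c=0$, the labels $00$, $01$, $11$ arise, with every gap, from $000$, $010$, $110$, respectively.
The labels $10$ arise from $000$ with gaps at most $\sx$, and from $100$ with the larger gaps.

For $c=1$, the labels $10$ and $11$ arise, with every gap, from $101$ and $111$.
The labels $00$ arise from $011$ with gaps at most $\sy$, and from $001$ with the larger gaps.
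The labels $01$ arise from $111$ with gaps at most $\sz$, and from $011$ with the larger gaps.

Thus, for fixed $g$ and $c$, our rule is a bijection onto the labels of all pairs in the letters $(g,0),(g,1)$.
We use it both for the left pairs of the track $w$ and for the right pairs of the track $S^{-1}w$.
This gives exactness for left pairs.
It also gives exactness for right pairs, because $w$ has first bit $a$ if and only if $Sw$ has last bit $\bar a$.

\medskip\noindent
\textbf{Step 3.}
Let $D \coloneqq \max_i \xi_i$.
On a triple having a gap greater than $D$, define $\varphi_j$ by splitting that gap.
The images of the two parts come in the right order.
If both gaps exceed $D$, the two definitions agree with the regular rule.
Map the finitely many remaining orbits of $X_{G_j}(\alpha,\omega)$ equivariantly to $X_{G'_j}(\alpha,\omega)$ in any way.
By Lemma~\ref{l:basic}, we get a morphism, of some radius $r$.
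It has speeds $\xi$, it is exact, and $\Theta(\varphi_j)=0$ since $\lambda'_w=\lambda_{Sw}$.

Apply Lemma~\ref{l:count} with $L=6r$.
The triples with a gap greater than $L$ are mapped injectively.
Besides these, there are $|W_j|L^2+\max(m_j,0)$ orbits in $X_{G_j}(\alpha,\omega)$, while $|W_j|L^2+Q_j(\xi)+\max(-m_j,0)$ orbits of $X_{G'_j}(\alpha,\omega)$ are still available.
As $Q_j(\xi) \geq m_j$, we can redefine $\varphi_j$ on the former orbits so that it becomes injective on $X_{G_j}(\alpha,\omega)$.
It remains a morphism by Lemma~\ref{l:basic}, and it is now pre-injective.

Condition~\eqref{e:compatible} holds for constants, singles, and pairs, since the rules depend only on labels.
The label of an element of $X_{G_j}(\alpha,\omega)$ is shared by no other configuration of the family.
So $(\varphi_\beta)$ is a transfer satisfying (i).

\medskip\noindent
\textbf{Step 4.}
Let $x$ and $y$ be as in (ii).
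The case of constants is trivial.
If the common image label comes from $X_{G'_j}(\alpha,\omega)$, then $x=y$ by pre-injectivity.
For singles and for the pairs of tie graphs, the claim holds because $w$ is determined by $\ell(w)$ and $\chi(w)$.

It remains to consider pairs labelled $w,Sw$ and $w',Sw'$, with the same $g$.
Their charges are $-\chi(S^2w)$ and $-\chi(S^2w')$.
By the table, the bits of $w'$ are therefore equal or complementary to those of $w$.
By Step~2, the possible image labels for complementary bits are
\[
\begin{array}{c|cc|cc|cc|cc}
abc & 000 & 111 & 001 & 110 & 011 & 100 & 010 & 101 \\ \hline
\text{labels} & 00,10 & 01,11 & 00 & 11 & 00,01 & 10 & 01 & 10
\end{array}
\]
They are disjoint in each of the four cases.
Hence $w'=w$, and $\pi(x)=\pi(y)$ since the rule is injective for a fixed $w$.
\end{proof}

\section{Gluing}
\label{sec:gluing}

Let $G$ be a particle graph with a bi-resolving labelling, and let $q \geq 2$.
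The graph $G \times \Z/q\Z$ has an edge $(e,t)$ from $(u,t)$ to $(v,t+1)$ for each edge $e$ of $G$ from $u$ to $v$.
We give $(e,t)$ the label of $e$.
The associated subshift is $X_G \times \Z/q\Z$, with shift $(x,t) \mapsto (\sigma x,t+1)$, and we call $t$ the \emph{phase}.
The label of $(x,t)$ is $\pi(x)$.

A \emph{glued graph} $\Gamma$ is obtained from a non-empty finite disjoint union of such graphs, its \emph{pieces}, by adding finitely many vertices (possibly none) and finitely many \emph{private} edges.
Each private edge has a label used nowhere else, called a \emph{private letter}.
No private edge is a loop, and there is at least one from each vertex to each other vertex.
We write $M_\Gamma \subset X_\Gamma$ for the countable subshift of paths using no private edge.

The subshift $X_\Gamma$ is topologically mixing, has positive entropy, and has no fixed point.
The labelling is bi-resolving.
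So $\pi(X_\Gamma)$ is a topologically mixing sofic subshift of almost finite type, with the same entropy as $X_\Gamma$.
By (R), two distinct elements of $X_\Gamma$ with the same label both lie in $M_\Gamma$.

The first part of the next lemma is a variant of the theorem of Boyle, Kitchens, and Marcus~\cite{bkm} on minimal covers.

\begin{lemma}
\label{l:lift}
Let $\Gamma,\Gamma'$ be glued graphs, and let $\tau \colon \pi(X_\Gamma) \to \pi(X_{\Gamma'})$ be a morphism in whose image some private letter appears.
\begin{enumerate}[\rm (i)]
\item There is a morphism $\wt\tau \colon X_\Gamma \to X_{\Gamma'}$ such that $\pi \circ \wt\tau = \tau \circ \pi$.
\item It maps each piece $X_G \times \Z/q\Z$ into a piece $X_H \times \Z/q'\Z$, where $q'$ divides $q$, by a formula $(x,t) \mapsto (\varphi(x),t+t_0)$ with $\varphi \colon X_G \to X_H$ a morphism.
If $\wt\tau$ is pre-injective, so is $\varphi$.
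\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be a radius of $\psi \coloneqq \tau \circ \pi$.
Let $T$ be the set of $x \in X_\Gamma$ such that $\psi(x)$ has private letters arbitrarily far in both directions.
It is invariant and dense.
For $x \in T$, let $\wt\tau(x)$ be the unique path labelled $\psi(x)$.

Suppose that $x,y \in T$ agree on $[-r,r]$.
Let $z \in T$ agree with $x$ on $(-\infty,r]$ and with $y$ on $[-r,\infty)$.
Then $\psi(z)$ agrees with $\psi(x)$ on $(-\infty,0]$ and with $\psi(y)$ on $[0,\infty)$.
Both half-lines contain private letters, so (R) gives $\wt\tau(x)_0 = \wt\tau(z)_0 = \wt\tau(y)_0$.
Thus $\wt\tau$ is given on $T$ by a local rule, and extends to a morphism as in (i).

Let $(x,t)$ lie in a piece.
It is left-asymptotic to a periodic configuration $z$, and $(x,t+1)$ is left-asymptotic to $\sigma z$.
The periodic configurations $\wt\tau(z)$ and $\sigma\wt\tau(z)$ are distinct, since $X_{\Gamma'}$ has no fixed point.
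Hence $\wt\tau(x,t)$ and $\wt\tau(x,t+1)$ are distinct.
As they have the same label, they lie in $M_{\Gamma'}$.

A continuous invariant map from a piece to a finite set is constant.
Indeed, it takes the same value at $(x,t)$ as on the periodic orbits over the initial and terminal vertices of $x$, and $G$ is connected.
So our piece is mapped into a single piece $X_H \times \Z/q'\Z$.
Periodic configurations there have least period $q'$, whence $q'$ divides $q$.
For the same reason, the phase of $\wt\tau(x,t)$ minus $t$ is a constant $t_0$ modulo $q'$.
Finally, the first coordinates of $\wt\tau(x,t)$ and $\wt\tau(x,t+1)$ have the same label.
They also have the same initial vertex, namely the one underlying the orbit of $\wt\tau(z)$.
By (R), they are equal, and (ii) follows.
\end{proof}

From now on, we fix distinct odd primes $p_\beta$, one for each index $\beta$.

\section{Construction of $X$}
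\label{sec:X}

Let $K$ be $|W|+3$ times the total number of edges of the graphs $G'_j$.
Let $\Gamma$ be the glued graph whose pieces are
\[
G_\beta \times \Z/2p_\beta\Z \qquad\text{and}\qquad G'_\beta \times \Z/p_\beta\Z
\]
for all $\beta$, with no extra vertex and with $K$ private edges from each vertex to each other vertex.
Set $\Sigma \coloneqq X_\Gamma$, $M \coloneqq M_\Gamma$, and $X \coloneqq \pi(\Sigma)$.

\begin{proposition}
\label{p:moore}
If the system has no solution in $\Z^n$, then $X$ is Moore.
\end{proposition}

\begin{proof}
Let $\tau$ be a surjective endomorphism of $X$, and let $\wt\tau \colon \Sigma \to \Sigma$ be given by Lemma~\ref{l:lift}.
The image of $\wt\tau$ contains the dense set $\Sigma \setminus M$.
So $\wt\tau$ is surjective, and hence pre-injective by Proposition~\ref{p:known}.(i).

By divisibility, the piece of $G'_\beta$ is mapped to itself, and the piece of $G_\beta$ is mapped to itself or to the piece of $G'_\beta$.
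The same alternative holds for all $\beta$, since it is decided by whether $\tau(\circ^\Z)$ is $\circ^\Z$ or $\bullet^\Z$.
The morphisms given by Lemma~\ref{l:lift}.(ii) satisfy~\eqref{e:compatible}, because $\pi \circ \wt\tau = \tau \circ \pi$.
The second alternative would thus give a transfer from $\GG$ to $\GG'$, which Proposition~\ref{p:sound}.(i) excludes.
So we have transfers from $\GG$ to itself and from $\GG'$ to itself.
By Proposition~\ref{p:sound}.(ii), $\wt\tau$ restricts to a bijection of $M$, and $\tau$ is injective on $\pi(M)$.

Let $x,y \in \Sigma$ have homoclinic labels with the same image under $\tau$.
We must show that $\pi(x)=\pi(y)$.
By (R), at each of the two ends of $\Z$, either $x$ and $y$ are asymptotic, or they eventually differ everywhere and use no private edge.
In the latter case, they are asymptotic at that end to distinct periodic configurations of $M$.

Suppose first that $\wt\tau(x)=\wt\tau(y)$.
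The latter case cannot occur, since $\wt\tau$ is injective on $M$.
So $x$ and $y$ are homoclinic, and $x=y$.

Suppose now that $\wt\tau(x) \neq \wt\tau(y)$.
These configurations have the same label, so they lie in $M$ and differ at every position.
Hence $x$ and $y$ are asymptotic at neither end.
In particular, at each end, $x$ is asymptotic to a periodic configuration of $M$.
Let $x' \in M$ satisfy $\wt\tau(x')=\wt\tau(x)$.
As $\wt\tau$ is injective on $M$, the configuration $x'$ is asymptotic to the same two periodic configurations as $x$.
So $x'$ is homoclinic to $x$, and $x=x' \in M$.
Similarly, $y \in M$.
Since $\tau$ is injective on $\pi(M)$, we conclude that $\pi(x)=\pi(y)$.
\end{proof}

For the converse, we want to extend a transfer to $\Sigma$.
The morphisms $\varphi_j$ are neither right-closing nor left-closing, so we first factor them.

\begin{lemma}
\label{l:factor}
Each morphism $\varphi_j$ of Proposition~\ref{p:complete} is a composite
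\[
X_{G_j} \longrightarrow Z_j^1 \longrightarrow Z_j^2 \longrightarrow X_{G'_j}
\]
of a right-closing, a left-closing, and a right-closing morphism, where $Z_j^1$ and $Z_j^2$ are subshifts over at most $K$ letters.
\end{lemma}

\begin{proof}
Write $\varphi \coloneqq \varphi_j$ and let $r$ be a radius of $\varphi$.
Say that $i \in \Z$ is \emph{quiet} for $x$ if $\varphi(x)$ has no particle in $[i-6r,i+6r]$.
Cut $x$ into clusters at its gaps greater than $2r$.
Each cluster has diameter at most $4r$, and its image has a particle.
So every particle of $x$ is within distance $5r$ of a particle of $\varphi(x)$.
Hence, if $i$ is quiet, $x$ has no particle in $[i-r,i+r]$.
In this case $x_i$ and $\varphi(x)_i$ are loops at the same level, and the gap around $i$, if there is one, is split.

With $w=(g,abc)$, define
\[
\theta_1(x)_i \coloneqq
\begin{cases}
w & \text{if $i$ is quiet and $x_i$ is the loop at $u_w$,}\\
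c & \text{if $i$ is quiet and $x_i$ is the loop at $v_w$,}\\
* & \text{otherwise.}
\end{cases}
\]
Let $\theta_2(x)_i$ be $a$ in the first case and $*$ in the other two.
For $k=1,2$, let $Z_j^k$ be the image of the morphism $\psi_k \coloneqq (\varphi,\theta_k)$.
There are obvious morphisms $Z_j^1 \to Z_j^2 \to X_{G'_j}$.

In the rest of the proof, $x$ and $y$ satisfy $\varphi(x)=\varphi(y)$.
They therefore have the same quiet positions, the same initial level, the same terminal level, and the same level at each quiet position.
Their vertices of level $1$ or $2$ at such positions have the same index $g$.

\medskip\noindent
\textbf{Step 1.}
We claim that $x=y$ if they have the same initial vertex and $\theta_1(x),\theta_1(y)$ are right-asymptotic.
If the initial level is $0$ and the terminal level is $2$, then $x$ and $y$ are left pairs of tracks with the same $g$ and $c$, and exactness gives $x=y$.
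In all other cases, the terminal vertices agree.
This is trivial at levels $0$ and $3$, it is read from $\theta_1$ at level $1$, and it is forced by the initial vertex at level $2$.
Pre-injectivity then gives $x=y$.
In particular, $\psi_1$ is right-closing.

\medskip\noindent
\textbf{Step 2.}
Suppose that $\theta_2(x)=\theta_2(y)$ and that $\theta_1(x),\theta_1(y)$ are right-asymptotic.
We show that $\theta_1(x)=\theta_1(y)$, which means that $Z_j^1 \to Z_j^2$ is left-closing.
If the initial level is $0$ or $3$, Step~1 applies.

Suppose that the initial vertices are $u_w$ and $u_{w'}$.
Then $w$ and $w'$ have the same $g$ and, by $\theta_2$, the same $a$.
If the terminal level is $3$, exactness for right pairs gives $x=y$.
If it is $2$, then $b$ is read from the only particle of $\varphi(x)$, and $c$ from $\theta_1$.
If it is $1$, then $w$ is read from $\theta_1$.
In these two cases $w=w'$, and Step~1 applies.

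Suppose that the initial vertices are $v_w$ and $v_{w'}$.
The bit $c$ is read from $\theta_1$ if the terminal level is $2$, and from the only particle of $\varphi(x)$ if it is $3$.
So $w$ and $w'$ have the same $c$, and $\theta_1(x)=\theta_1(y)$.

\medskip\noindent
\textbf{Step 3.}
Suppose that $\theta_2(x),\theta_2(y)$ are left-asymptotic.
They can only differ at a quiet position of level $1$, where they show the bit $a$.
If the initial level is $1$, this bit is also shown near $-\infty$.
If the initial level is $0$, splitting at the quiet position shows that the first particle of $\varphi(x)$ is labelled $(g,a)$.
In both cases $\theta_2(x)=\theta_2(y)$.
Thus $Z_j^2 \to X_{G'_j}$ is right-closing.
\end{proof}

\begin{proposition}
\label{p:not-moore}
If the system has a solution in $\N^n$, then $X$ is not Moore.
\end{proposition}

\begin{proof}
Let $(\varphi_\beta)$ be given by Proposition~\ref{p:complete}.
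Define $\Phi \colon M \to M$ by $\Phi(x,t) \coloneqq (\varphi_\beta(x), t \bmod p_\beta)$ on the piece of $G_\beta$, and as the identity on the piece of $G'_\beta$.

For $k=1,2$, embed $Z_j^k \times \Z/2p_j\Z$ in $\Sigma$ as follows.
The path runs through the vertices $(\alpha,t)$ of the piece of $G_j$ in cyclic order, and the $K$ private edges available at each step encode the letters of $Z_j^k$.
Let $M^k \subset \Sigma$ be obtained from $M$ by replacing the piece of each $G_j$ by this copy of $Z_j^k \times \Z/2p_j\Z$.
Like $M$, it is a finite disjoint union of closed invariant parts, each having a phase coordinate.
Two configurations that are asymptotic at one end lie in the same part and have the same phase.

By Lemma~\ref{l:factor}, $\Phi$ is therefore a composite $M \to M^1 \to M^2 \to M$ of a right-closing, a left-closing, and a right-closing morphism.
Here the first two morphisms are the identity on the pieces that were not replaced.
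The bijections $\varphi_\beta$ of the tie graphs and the reductions of the phases are carried out by the third.
By Corollary~\ref{c:ashley}, each of the three extends to a surjective endomorphism of $\Sigma$.
Their composite $\wt\tau$ is a surjective endomorphism of $\Sigma$ extending $\Phi$.

Two distinct configurations with the same label lie in $M$, and their pieces belong to the same family.
By~\eqref{e:compatible}, their images under $\wt\tau$ have the same label.
So $\wt\tau$ induces a surjective endomorphism $\tau$ of $X$.

Choose any $g$.
Consider the two elements of $X$ that are equal to $\circ$ except for one letter, namely $(g,000)$ at position $-\xi_{i_g}$ in the first and $(g,001)$ at position $0$ in the second.
They are distinct and homoclinic.
Both are sent by $\tau$ to the configuration with $(g,0)$ at position $0$ and $\bullet$ elsewhere.
Hence $\tau$ is not pre-injective.
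\end{proof}

\section{Construction of $Y_1$ and $Y_2$}
\label{sec:Y}

For the Myhill property, we need a morphism that is pre-injective after gluing.
We use the charges to separate particles having the same image.

For $k \in \Z/7\Z$, define the \emph{state} of a vertex of $G_\beta$ as $k$ plus the sum of the charges along a path from $\alpha$ to this vertex.
This is well defined, since all tracks of $G_j$ have charge $0$.
Let $G_{\beta,k}$ be the graph $G_\beta$ in which the label of each edge is paired with the state of its initial vertex.
We call these the \emph{refined labels}, and use the words \emph{ordinary labels} for the original ones.
The refined label of a configuration is determined by its ordinary label and its initial state.
Two configurations with homoclinic refined labels have the same initial state and the same charge.

Let $\Gamma_1$ be the glued graph with pieces $G_{\beta,k} \times \Z/p_\beta\Z$, for all $\beta$ and $k$.
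It has no extra vertex, and one private edge from each vertex to each other vertex.
Let $\Gamma_2$ be the glued graph with pieces $G'_\beta \times \Z/p_\beta\Z$, whose extra vertices are copies of the vertices of $\Gamma_1$.
Its private edges from each vertex to each other vertex are indexed by $E_1 \times (E' \cup \{*\})$.
Here $E_1$ is the edge set of $\Gamma_1$, and $E'$ is the set of edges of the pieces of $\Gamma_2$.

Put $Y_1 \coloneqq \pi(X_{\Gamma_1})$ and $Y_2 \coloneqq \pi(X_{\Gamma_2})$.
Their alphabets are disjoint.
As $\Gamma_2$ has a proper subgraph isomorphic to $\Gamma_1$, their entropies satisfy
\begin{equation}
\label{e:entropy}
0 < h(Y_1) < h(Y_2).
\end{equation}

\begin{proposition}
\label{p:Y-sound}
If there is a pre-injective morphism $\tau \colon Y_1 \to Y_2$, then the system has a solution in $\Z^n$.
\end{proposition}

\begin{proof}
The morphism $\tau \circ \pi$ is pre-injective, so its image has positive entropy.
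This image is not contained in the countable set $\pi(M_{\Gamma_2})$, and Lemma~\ref{l:lift} applies.
The lift $\wt\tau$ is pre-injective because $\pi \circ \wt\tau$ is.
We obtain pre-injective morphisms $\varphi_{\beta,k} \colon X_{G_{\beta,k}} \to X_{G'_\beta}$ such that configurations with the same refined label have images with the same label.

We now argue as in Proposition~\ref{p:sound}.
The displacement of a short edge and the label of its image depend only on its refined label.
Every refined label of a short edge occurs in a tie graph, so each $\varphi_{j,k}$ sends the track $w$ to the track $w$.
Write $s(\,\cdot\,,k)$ for the displacement of a letter paired with the state $k$.
The tie graphs give
\[
s(\varepsilon_{\nu(w)},k) \leq s(w,k) \leq s(\varepsilon_{\nu(w)},k+\chi(w)).
\]
Summing over $k$ shows that these are equalities.
Each value of $\nu$ is taken at some $w$ with $\chi(w) \neq 0$, and such a charge generates $\Z/7\Z$.
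So the displacements do not depend on $k$.
After composing $\tau$ with a power of $\sigma$, there is therefore $\xi \in \Z^n$ such that all the $\varphi_{j,k}$ have speeds $\xi$.

By Corollary~\ref{c:count}, $Q_j(\xi)+\Theta(\varphi_{j,k}) \geq m_j$ for every $k$.
The right pairs of the track $w$ in $G_{j,k}$ have the same refined labels as the left pairs of the track $Sw$ in $G_{j,k+\chi(w)}$.
Since $(w,k) \mapsto (Sw,k+\chi(w))$ is a permutation, $\sum_k \Theta(\varphi_{j,k})=0$.
Hence $Q_j(\xi) \geq m_j$ for all $j$.
\end{proof}

\begin{proposition}
\label{p:Y-complete}
If the system has a solution in $\N^n$, then there is a pre-injective morphism $Y_1 \to Y_2$.
\end{proposition}

\begin{proof}
Let $(\varphi_\beta)$ be given by Proposition~\ref{p:complete}, and let $r$ be a common radius of these morphisms.

\medskip\noindent
\textbf{Step 1.}
Let $x \in X_{\Gamma_1}$.
If $x$ has no private edge in $[i-r,i+r]$, it runs there in a piece $G_{\beta,k} \times \Z/p_\beta\Z$.
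Applying the local rule of $\varphi_\beta$ and keeping the phase, we then get an edge $f_i(x) \in E'$.
Otherwise, set $f_i(x) \coloneqq *$.
Call $i$ \emph{free} if $x$ has no private edge in $[i-2r,i+2r]$.

For free $i$, put $\wt\tau(x)_i \coloneqq f_i(x)$.
For the other $i$, let $\wt\tau(x)_i$ be the private edge of index $(x_i,f_i(x))$ with the following endpoints.
It starts at the terminal vertex of $f_{i-1}(x)$ if $i-1$ is free, and at the copy of the initial vertex of $x_i$ otherwise.
It ends at the initial vertex of $f_{i+1}(x)$ if $i+1$ is free, and at the copy of the terminal vertex of $x_i$ otherwise.
These endpoints are distinct, because $\Gamma_1$ has no loop and $i-1$, $i+1$ are not both free.

This defines a morphism $\wt\tau \colon X_{\Gamma_1} \to X_{\Gamma_2}$, which is given by $(x,t) \mapsto (\varphi_\beta(x),t)$ on each piece.
By~\eqref{e:compatible}, it induces a morphism $\tau \colon Y_1 \to Y_2$.

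\medskip\noindent
\textbf{Step 2.}
Let $x,y \in X_{\Gamma_1}$ have homoclinic labels with the same image under $\tau$.
If this image has no private letter, then $x,y \in M_{\Gamma_1}$.
They have the same initial state and the same charge.
By Proposition~\ref{p:complete}.(ii), they have the same ordinary label, and hence the same refined label.

Otherwise, $\wt\tau(x)=\wt\tau(y)$ by (R).
Then $x$ and $y$ have the same free positions, they agree at all other positions, and $f_i(x)=f_i(y)$ for all $i$.
Let $U \neq \Z$ be a maximal interval on which $x$, and hence $y$, has no private edge.
The two paths agree near each finite end of $U$.
So on $U$ they run in the same piece $G_{\beta,k} \times \Z/p_\beta\Z$, with the same phase.
Extend their first coordinates by loops to configurations $\hat x,\hat y \in X_{G_\beta}$.

If $[i-r,i+r] \subset U$, then $\varphi_\beta(\hat x)_i = \varphi_\beta(\hat y)_i$ since $f_i(x)=f_i(y)$.
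If not, then $[i-r,i+r] \cap U$ contains no free position, so $\hat x$ and $\hat y$ agree on $[i-r,i+r]$.
Thus $\varphi_\beta(\hat x)=\varphi_\beta(\hat y)$.
The refined labels of $\hat x$ and $\hat y$ are homoclinic, so $\hat x$ and $\hat y$ have the same charge.
By Proposition~\ref{p:complete}.(ii), they have the same ordinary label.
As they share an edge, (R) gives $\hat x=\hat y$.
It follows that $x=y$, and $\tau$ is pre-injective.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Compute a system from $P$ by Lemma~\ref{l:system}, and then the labelled graphs $\Gamma$, $\Gamma_1$, $\Gamma_2$.
Propositions~\ref{p:moore} and~\ref{p:not-moore} give (a)~$\iff$~(b).
Proposition~\ref{p:known}.(iii) gives (b)~$\iff$~(c).
Propositions~\ref{p:Y-sound} and~\ref{p:Y-complete} give (a)~$\iff$~(d).

A pre-injective morphism $Y_1 \to Y_2$, together with the identity on $Y_2$, gives a pre-injective endomorphism of $Y_1 \cup Y_2$ which is not surjective.
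So (e) implies (d).
Conversely, assume (d), and let $\tau$ be a pre-injective endomorphism of $Y_1 \cup Y_2$.
By irreducibility, $\tau$ maps each $Y_i$ into $Y_1$ or into $Y_2$.
We have $\tau(Y_1) \subset Y_1$ by (d).
Proposition~\ref{p:known}.(i), applied to $\tau \circ \pi$, shows that $h(\tau(Y_2))=h(Y_2)$, so that $\tau(Y_2) \subset Y_2$ by~\eqref{e:entropy}.
Then $\tau$ is surjective by Proposition~\ref{p:known}.(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:undecidable}]
The set of polynomials without an integer zero is $\Pi^0_1$-complete, by the theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{matiyasevich}.
So both problems are $\Pi^0_1$-hard by Theorem~\ref{t:main}.

Inclusion of sofic subshifts is decidable.
Hence one can decide whether a local rule defines an endomorphism $\tau$ of a given sofic subshift, and whether $\tau$ is surjective.
One can also compute a presentation of $\{(x,y) : \tau(x)=\tau(y)\}$.
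The map $\tau$ fails to be pre-injective exactly when this graph has a path which uses an off-diagonal letter and joins two cycles labelled by diagonal letters.
This too is decidable.
By running through all local rules, we can thus enumerate the presentations of sofic subshifts that are not Moore, and those of sofic subshifts that are not Myhill.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:zfc}]
Consider the subshifts $X$ of Theorem~\ref{t:main}.
If one of them is not Moore, then ZFC proves this, by the finite verification just described.
So, if ZFC is consistent, those that it proves to satisfy the Garden of Eden theorem do satisfy it.
The corresponding polynomials form a recursively enumerable subset of the set of polynomials without an integer zero.
The latter set is not recursively enumerable, so the inclusion is strict.
\end{proof}

\section{Examples}
\label{sec:examples}

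The two examples below prove Theorem~\ref{t:examples}.
They are independent of the preceding sections.

\begin{example}[An injunctive subshift which is not surjunctive]
\label{ex:injunctive}
Let $B \coloneqq \{1,2,4,8,\dots\}$.
We describe configurations over $\{0,a,b,c,d\}$ by their non-zero letters.
For $m \in B$, let $y_m$ have $b$ at position $0$ and $c$ at position $m$.
For every integer $n \geq m$, let $z_{m,n}$ be $y_m$ with an additional $a$ at position $-n$.
For $n \in B$ with $n \geq m$, let $t_{m,n}$ be $y_m$ with an additional $d$ at position $m+n$.
Let $Z$ be the closure of the union of the orbits of all the $z_{m,n}$ and $t_{m,n}$.

These configurations are isolated in $Z$.
The derived set $Z'$ consists of $0^\Z$, the orbits of the $y_m$, and the four orbits with one non-zero letter, which we name after that letter.
The second derived set $Z''$ consists of $0^\Z$ and the orbits $b$ and $c$.
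Moving the letter $a$ one step to the left is an injective endomorphism whose image misses $z_{1,1}$.
So $Z$ is a countable subshift which is not surjunctive.

Let $\tau$ be a surjective endomorphism of $Z$.
To show that it is injective, we may replace it by a power and compose it with a shift.
It fixes $0^\Z$, and compactness gives $Z' \subset \tau(Z')$ and $Z'' \subset \tau(Z'')$.
So $\tau$ permutes the orbits $b$ and $c$.
We may assume that it fixes the configurations of the orbit $b$, and translates those of the orbit $c$ by some $s$.
Looking at $\tau(y_m)$, we get $m+s \in B$ for all large $m \in B$.
Hence $s=0$, and $\tau$ fixes $y_m$ for all large $m$.

The finitely many other orbits in $Z' \setminus Z''$ must then be permuted.
We may assume that each is preserved.
Say that $a$, $d$, and $y_m$ are translated by $s_a$, $s_d$, and $s_m$, where $s_m=0$ for large $m$.
Looking at $\tau(t_{m,n})$, we get $n+s_d-s_m \in B$ for all large $n \in B$.
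So $s_m=s_d$ for every $m$, and all these numbers vanish.

Consequently, $\tau(t_{m,n})=t_{m,n}$ and $\tau(z_{m,n})=z_{m,n-s_a}$ whenever $n$ exceeds twice the radius of $\tau$.
As $m \leq n$, this leaves out only finitely many orbits.
Taking $n=m$ large gives $s_a \leq 0$.
If $s_a<0$, then infinitely many orbits of configurations $z_{m,m}$ would have to be covered by the finitely many exceptional orbits.
Thus $s_a=0$, and $\tau$ is the identity outside finitely many infinite orbits.
Being surjective, it permutes these orbits, and so it is injective.
\end{example}

\begin{example}[A connected surjunctive Smale space with wandering points]
\label{ex:smale}
Let $A \coloneqq \left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the flat torus $\T^2 = \R^2/\Z^2$.
Let $e_u,e_s$ be orthonormal eigenvectors, with eigenvalues $\kappa>1$ and $\kappa^{-1}$.
Give the circle $\R \cup \{\infty\}$ the length element $\min(1,t^{-2})\,|dt|$, and give $\T^2 \times (\R \cup \{\infty\})$ the maximum of the two metrics.
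Set
\[
\Lambda \coloneqq \{(te_u,t) : t \in \R\}, \qquad
Z \coloneqq \Lambda \cup (\T^2 \times \{\infty\}), \qquad
f(x,t) \coloneqq (Ax,\kappa t).
\]
The space $Z$ is the closure of the line $\Lambda$, so it is compact and connected.
The map $f$ is a homeomorphism of $Z$, and all points of $\Lambda$ other than $o \coloneqq (0,0)$ are wandering.

Let us check Ruelle's axioms for a Smale space, as recalled in~\cite{csc-smale}.
The flow $h_a(x,t) \coloneqq (x+ae_u,t+a)$ preserves $Z$ and satisfies $f \circ h_a = h_{\kappa a} \circ f$.
For nearby points $p=(x,t)$ and $q=(x',t')$, write $x'-x=ae_u+be_s$ with $a,b$ small, and put $[p,q] \coloneqq h_{-a}(q)$.
This bracket is continuous and commutes with $f$.
It satisfies $[p,p]=p$ and $[[p,q],q']=[p,q']=[p,[q,q']]$.

Two points of a local unstable set have the form $p$ and $h_a(p)$, and are at distance $|a|$.
So $f^{-1}$ multiplies their distance by $\kappa^{-1}$.
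Two points $p,q$ of a local stable set satisfy $a=0$.
If $|t| \leq 2$ or $|t'| \leq 2$, then $a=t'-t$ and $p=q$.
Otherwise, their distance is $\max(|b|,|1/t-1/t'|)$, and $f$ multiplies it by $\kappa^{-1}$.
Thus $(Z,f)$ is a Smale space.

Let $\tau$ be an injective endomorphism of $(Z,f)$.
It permutes the finitely many points of each period.
It therefore restricts to a homeomorphism of the closure of the periodic points, which is $(\T^2 \times \{\infty\}) \cup \{o\}$.
So $\tau$ fixes $o$, maps the torus onto itself, and induces a continuous injection of $\Lambda \cong \R$ into itself.
The image of this injection is an open interval which contains $0$ and is invariant under $t \mapsto \kappa t$.
It is the whole line, and $\tau$ is surjective.
\end{example}

\section{Open questions}

The subshifts in Theorem~\ref{t:main} have dense periodic configurations, so they are all surjunctive.
Our construction thus leaves open the other half of~\cite[Question~2]{ccs}.

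\begin{question}
Are surjunctivity and injunctivity decidable for sofic subshifts?
\end{question}

In Section~\ref{sec:X}, the mixing part of $X$ is what allows an endomorphism to send all the pieces of $\GG$ into those of $\GG'$ and still be surjective.

\begin{question}
Are the Moore and Myhill properties decidable for countable sofic subshifts?
\end{question}

It is observed in~\cite{ccs} that a positive answer to Question~1 there would imply that Anosov diffeomorphisms are non-wandering.
The space of Example~\ref{ex:smale} is not locally connected, so it does not bear on that conjecture.
It suggests the following form of the question.

\begin{question}
Is every connected and locally connected Smale space non-wandering?
\end{question}

\end{document}
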